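\documentclass[fleqn,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newenvironment{proof}[1][]{\par\smallskip\noindent{\bf Proof#1.}\ }{\hfill q.e.d.\par\medskip}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1} {\em (#2)}\par\nopagebreak}
\numberwithin{equation}{section}

\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CS}{\mathcal{S}}
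\newcommand{\ve}{\varepsilon}
\newcommand{\qad}{\hfill$\square$}

\begin{document}

\title{Haploid selection and mutation\\ can produce every genealogy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider interacting Fleming-Viot diffusions with finitely many types,
state-dependent mutation and haploid selection with a constant fitness function.
Selection of this kind is commonly expected to make genealogical distances shorter
than in the neutral model.

For two types in one colony we prove this in the hazard rate order, for all values
of the parameters. The tool is a dual process which consists of a Wright-Fisher
diffusion driving a linear differential equation.

For larger type spaces the expectation is false, and no other restriction takes its
place. On a finite geographic space, with the migration and resampling rates held
fixed, \emph{every} exchangeable random ultrametric is a limit of equilibrium
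genealogies of such systems. Two fitness values suffice, and all mutation rates can
be strictly positive. In particular Kingman's coalescent appears at every speed,
however slow. The reason is that resampling converts constant selection into
frequency-dependent selection of arbitrary form, which we prove on finite and
infinite geographic spaces.
\end{abstract}

\noindent{\bf Keywords:} Interacting Fleming-Viot processes, genealogical distances,
duality, mutation, selection, effective population size.

\tableofcontents

\setcounter{section}{-1}
\section{Background and motivation}

We ask which genealogies can occur in a population that evolves by resampling,
migration, mutation and haploid selection, and how they compare with neutral ones.

The model is the system of interacting Fleming-Viot diffusions for which Dawson and
Greven \cite{DG11} built a duality theory. That theory aims at the law of the types
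and genealogical distances in a finite sample, under multitype selection and
state-dependent mutation. Without selection the distances are those of a spatial
Kingman coalescent. With selection the dual, like the ancestral selection graph of
Krone and Neuhauser \cite{KN}, exhibits the genealogy as a subtree of a
branching-coalescing graph. The subtree depends on the types, and it is hard to read
off how large it is.

The basic qualitative question is whether selection shortens genealogies. Heritable
differences in fitness concentrate the ancestry on fewer individuals, and this is what
is found for artificial selection \cite{Ro}, selective sweeps \cite{MSH} and
background selection \cite{CMC}. Recurrent sweeps and rapid adaptation add multiple
mergers to the genealogy \cite{DS,Sch}. Genealogies longer than neutral ones are
associated instead with balancing selection \cite{KDH,Ta}. Haploid selection with
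constant fitness values seems unable to balance anything, because without resampling
the mutation-selection equation is linear up to normalization \cite{TM}.

Depperschmidt, Greven and Pfaffelhuber \cite{DGP} raise the problem of proving that
distances are shorter under selection. They verify it for the Laplace transform of
the distance of two individuals, for two types and to second order in the selection
intensity. Huss and Pfaffelhuber \cite{HP} treat the total length of the tree, again
for two types and weak selection. A preprint of Grieshammer \cite{Gr} states the
stochastic comparison for a pair of individuals in a large two-type Moran population.
We know of no earlier proof or counterexample for general type spaces.

We prove the following.
\begin{itemize}
\item For {\em two types} in one colony, the first merger in a sample has a hazard
rate at least as large as the neutral one. This holds for all selection and mutation
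rates and all initial states (Theorem \ref{T.two}).
\item Haploid models with more types approximate Fleming-Viot systems with
{\em arbitrary frequency-dependent selection} and the same migration and resampling
rates (Theorem \ref{T.sim}).
\item On a finite geographic space the equilibrium genealogies of haploid models are
{\em dense among all random genealogies} (Theorem \ref{T.main}). This is the main
result. It shows that the effective population size under haploid selection can
exceed the actual size by any factor, and that the shape of the tree is arbitrary too.
\end{itemize}

The mechanism behind the last two results is as follows. Selection and mutation act
linearly. Resampling does not, since a type whose frequency is very small dies out,
and its frequency depends on the abundance of all other types. A short burst of one
type can therefore destroy another. If the burst starts from a few individuals, the
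probability that it takes place depends on the composition of the population. In this
way a family can be culled the more often, the more frequent it is. That resampling
can act as a selective force goes back to Gillespie \cite{Gi}, and that families held
at fixed frequencies give long genealogies is the idea of \cite{KDH,Ta}. The proof of
Theorem \ref{T.two} extends the self-duality of Athreya and Swart \cite{AS}.

The models in Theorems \ref{T.sim} and \ref{T.main} have many types, strong selection
and specially designed mutation rates. We do not determine the least number of types
for which genealogies can be longer than neutral ones. The comparison also remains
open for models in which the fitness effect of a mutation does not depend on the
current type.

\section{The model}\label{s.model}

\subsection{Ingredients}

$(\alpha)$ The {\em geographic space} $G$ is a finite or countable Abelian group,
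possibly a single point. The {\em migration rates} $a(\xi,\zeta)=a(0,\zeta-\xi)\ge0$
satisfy $\sum_\zeta a(0,\zeta)<\infty$. The unit of time is chosen so that the
{\em resampling rate}, that is the coalescence rate of two lines in one colony,
equals $1$. These data are fixed throughout.

\smallskip\noindent
$(\beta)$ A {\em haploid model} consists of a finite type space $\I$, a matrix $Q$ of
mutation rates (the generator of a Markov chain on $\I$), a selection intensity
$s\ge0$ and a fitness function $\chi:\I\to[0,1]$. We call it a {\em two-level model}
if $\chi$ takes only the values $0$ and $1$. Types with $\chi=1$ are called fit.

\smallskip\noindent
$(\gamma)$ A state is an element $x=(x_\xi)_{\xi\in G}$ of the compact space
$\CP(\I)^G$. For a finite measure $y$ and a function $w$ on a finite set we write
$y(w)$ for the integral, $wy$ for the measure with density $w$, $|y|$ for the total
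mass and $[y]=y/|y|$.

\subsection{The martingale problem}

For polynomials $F$ in finitely many coordinates put
\begin{equation}\label{gen}
LF(x)=\sum_{\xi,u} b_\xi(x,u)\frac{\partial F}{\partial x_\xi(u)}
+\frac12\sum_{\xi,u,v}x_\xi(u)\big(\delta_{uv}-x_\xi(v)\big)
\frac{\partial^2F}{\partial x_\xi(u)\partial x_\xi(v)},
\end{equation}
where
\begin{equation}\label{drift}
b_\xi(x,u)=\sum_\zeta a(\xi,\zeta)\big(x_\zeta(u)-x_\xi(u)\big)+(x_\xi Q)(u)
+s\,x_\xi(u)\big(\chi(u)-x_\xi(\chi)\big).
\end{equation}
The martingale problem for $L$ is well-posed, and its solution $X$ is a Feller process
with continuous paths (\cite{DG99}, \cite[Theorem 1]{DG11}). The {\em neutral}
process is the one with $s=0$ and $Q=0$.

As an auxiliary object we use {\em seasonal models} on an interval $[0,T]$. In these
$Q=0$, the fitness $\chi(t,u)\in\{0,1\}$ is piecewise constant in $t$, and at finitely
many times in $(0,T]$ there is a {\em mutation step}, in which each $x_\xi$ is
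replaced by $x_\xi\Pi$ for a stochastic matrix $\Pi$. A time in $(0,T)$ is
{\em regular} if it carries neither a mutation step nor a jump of $\chi$. The models
in the three theorems are haploid models in the sense of $(\beta)$, so they are
time-homogeneous.

\subsection{The dual particle system and genealogical distances}\label{ss.graph}

\begin{definition}[Graph and genealogy of a sample]
Let $n$ individuals be sampled at time $t$ at the sites $\xi_1,\dots,\xi_n$. Start one
line from each of them, running backward in time. A line jumps from $\xi$ to $\zeta$
at rate $a(\xi,\zeta)$, two lines at the same site coalesce at rate $1$, and each line
branches at rate $s$ into a continuing and an incoming line at its site.

Given $X(0)$, each line present at time $0$ draws a type from $X_\xi(0)$, where $\xi$
is its site, independently of the others. The types then move forward along the lines
and mutate according to $Q$. At a branching point whose incoming line has type $v$,
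the parent is the incoming line with probability $\chi(v)$ and otherwise the
continuing line. The parent passes on its type.

Following the parents backward gives the {\em ancestral line} of a sampled individual.
The {\em genealogical distance} $r_{\alpha\beta}$ is the time back to the merger of
the ancestral lines of $\alpha$ and $\beta$. It is $\infty$ if they do not merge.\qad
\end{definition}

This is the ancestral selection graph of \cite{KN}, see also \cite{DK}. The duality
relation \cite[Theorem 2]{DG11} says that
\begin{equation}\label{moment}
\text{the types of the sample have the law }
\EE\big[X_{\xi_1}(t)\otimes\dots\otimes X_{\xi_n}(t)\big].
\end{equation}
By the Markov property the same holds for samples taken at several times, and for
seasonal models if a mutation step acts independently on all lines present at its
time. Note that the law of the graph depends on the model only through $s$.

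\medskip\noindent{\bf Equilibrium.}
Let $G$ be finite and $a$ irreducible. The number of lines has a linear birth rate and
a death rate that grows quadratically, so the graph returns infinitely often to a
single line. Suppose that all off-diagonal entries of $Q$ are positive. Then mutation
includes events, at a positive rate, at which the type is redrawn uniformly. Almost
surely one of them hits the graph while it consists of a single line, and what happened
earlier is then irrelevant. Hence $X$ has a unique equilibrium, and as $t\to\infty$
the law of $(r_{\alpha\beta})$ has a limit that does not depend on $X(0)$. We call
this limit the {\em equilibrium genealogy}.

\medskip\noindent{\bf Tags.}
We may add to the type a {\em tag} from a finite set, which neither mutates nor
affects fitness. Tags are handed down along ancestral lines and do not influence them.
Suppose that at a time $t_0$ every individual receives a new tag by tossing a fair
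coin. Then for every event $B$ determined by the graph and the types,
\begin{equation}\label{tag}
\PP(B,\ \alpha,\beta\text{ have different ancestors at time }t_0)
=2\,\PP(B,\ \alpha,\beta\text{ have different tags}).
\end{equation}

\section{Diffusion-valued dual for two types}\label{s.two}

In this section $G$ is a single point, $\I=\{0,1\}$ and $\chi(u)=u$. Let $m_1$ be the
mutation rate from $0$ to $1$, let $m_0$ be the rate from $1$ to $0$, and put
$m=m_0+m_1$. The frequency $x_t$ of the fit type has the generator
\[
\CA=\big(m_1-mx+sx(1-x)\big)\partial_x+\tfrac12x(1-x)\partial_x^2 .
\]
Fix a sample size $n\ge2$. Let $p_r(x)$ be the probability that $n$ individuals
sampled at time $r$ have $n$ different ancestors at time $0$, given $x_0=x$.

\subsection{The dual process and the duality relation}

\begin{definition}[Dual process]
Let $(y_r)_{r\ge0}$ be the Wright-Fisher diffusion on $[0,1]$ with generator
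\[
\CA'=\big(\tfrac n2(1-2y)-my+sy(1-y)\big)\partial_y+\tfrac12y(1-y)\partial_y^2
\]
and $y_0=0$. Let $h_r:\{0,1\}\to(0,\infty)$ solve
\begin{equation}\label{hode}
\dot h_r=Qh_r+s(1-2y_r)\chi h_r-\tfrac2n\,sm_1y_r\,h_r,\qquad h_0\equiv1 .
\end{equation}
We write $L'$ for the generator of the pair $(y,h)$.\qad
\end{definition}

The drift of $y$ points inward at $0$ and at $1$, and $0<h_r\le e^{sr}$. Put
\[
\bar h(x)=(1-x)h(0)+xh(1),\qquad \Delta h=h(1)-h(0),\qquad
g(x;y,h)=e^{-2sxy}\,\bar h(x)^n .
\]

\begin{proposition}[Duality relation]\label{P.dual}
For all $x\in[0,1]$ and $r\ge0$,
\[
p_r(x)=e^{-\binom n2r}\,\EE\big[g(x;y_r,h_r)\big].\qquad\square
\]
\end{proposition}

\begin{proof}
Give the individuals at time $0$ independent uniform tags from $\{1,\dots,n\}$, and
let $z^i_r(u)$ be the frequency of type $u$ with tag $i$. The sample can show the tags
$1,\dots,n$ in this order only if it has $n$ different ancestors. By \eqref{moment},
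\begin{equation}\label{ptag}
p_r(x)=n^n\,\EE\Big[\prod_{i=1}^n|z^i_r|\Big],\qquad\text{and}\qquad
z^i_0(h)=\bar h(x)/n .
\end{equation}

Write $e=e^{-2sxy}$. Differentiation gives
\begin{align*}
\CA e&=\big(-2s^2x(1-x)y(1-y)+2smxy-2sm_1y\big)e,\\
\CA' e&=\big(-2s^2x(1-x)y(1-y)+2smxy-nsx(1-2y)\big)e,
\end{align*}
and therefore
\begin{equation}\label{self}
\CA e=\CA'e+\big(nsx(1-2y)-2sm_1y\big)e .
\end{equation}
For fixed $h$, the process $z^i(h)$ has the drift $z^i(Qh)+s\,z^i((\chi-x)h)$. Its
covariation with $x$ has the density $z^i((\chi-x)h)$, and its covariation with
$z^j(h)$, $j\ne i$, has the density $-z^i(h)z^j(h)$. Hence the duality function
$D(z;y,h)=e\prod_iz^i(h)$ satisfies
\[
LD=(\CA e)\prod_iz^i(h)
+e\sum_iz^i\big(Qh+s(1-2y)(\chi-x)h\big)\prod_{j\ne i}z^j(h)-\binom n2D .
\]
By \eqref{self} and \eqref{hode} the right side equals $L'D-\binom n2D$. All terms are
bounded and continuous on bounded time intervals. So for independent $z$ and $(y,h)$
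the function $t\mapsto e^{-\binom n2t}\,\EE[D(z_{r-t};y_t,h_t)]$ has derivative zero
on $[0,r]$. Compare its values at $t=0$ and $t=r$ and use \eqref{ptag}.
\end{proof}

\begin{remark}\rm
For $n=0$ and $m_1=0$, relation \eqref{self} is the self-duality of \cite{AS}. The
additional point is that $n$ ancestral lines only add an inward drift to $y$, and
that given $y$ they all carry the same weight $h$.
\end{remark}

\subsection{Comparison with the neutral genealogy}

\begin{theorem}[Two types: selection accelerates coalescence]\label{T.two}
Let $s,m_0,m_1\ge0$ and let the law of $x_0$ be arbitrary. Sample $n$ individuals at
time $t$ and put $T_n=\min_{\alpha\ne\beta}r_{\alpha\beta}$. Then for $0<r<t$,
\begin{equation}\label{hazard}
\frac{d}{dr}\Big(e^{\binom n2r}\,\PP(T_n>r)\Big)
=-\binom n2\EE\Big[x(1-x)\,e^{-2sxy_r}\,\bar h_r(x)^{n-2}(\Delta h_r)^2\Big]\le0,
\end{equation}
where $x=x_{t-r}$ is independent of $(y,h)$. Thus the hazard rate of $T_n$ is at least
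the neutral rate $\binom n2$, and $\PP(T_n>r)\le e^{-\binom n2r}$. If $s,m_0,m_1>0$,
then in equilibrium the last inequality is strict for all $r>0$.\qad
\end{theorem}

\begin{proof}[ of Theorem \ref{T.two}]
By \eqref{moment} the lines present at time $t-r$ carry the types of a sample from
$x_{t-r}$. Hence Proposition \ref{P.dual} gives
\[
e^{\binom n2r}\,\PP(T_n>r)=\EE\big[g(x_{t-r};y_r,h_r)\big].
\]
The derivative of the right side is $\EE[(L'g-\CA g)(x_{t-r};y_r,h_r)]$. We have
\[
\CA g=\bar h^n\CA e+ne\,\bar h^{n-1}\Delta h\,\big(m_1-mx+s(1-2y)x(1-x)\big)
+\binom n2x(1-x)\,e\,\bar h^{n-2}(\Delta h)^2 .
\]
Next note that $\overline{Qh}=(m_1-mx)\Delta h$ and
$\overline{\chi h}=x\bar h+x(1-x)\Delta h$. Together with \eqref{self} this shows that
$L'g$ is the sum of the first two of these three terms. This proves \eqref{hazard}.

If $m_0,m_1>0$, the equilibrium charges $(0,1)$. The derivative of $\Delta h_r$ at
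$r=0$ is $s$. So for $s>0$ the right side of \eqref{hazard} is negative for all small
$r>0$, which gives the strict inequality.
\end{proof}

\begin{remark}\rm
The theorem applies to every two-level model in which the fitness along a line is
itself a Markov chain. In the models constructed below it is a two-valued function of
a larger Markov chain.
\end{remark}

\section{Frequency-dependent selection generated by resampling}\label{s.sim}

In this section $G$ is arbitrary. In Subsection \ref{ss.prog} we introduce sequences
of linear maps and neutral evolutions. In Subsection \ref{ss.gate} we show that they
generate nonlinear maps. In Subsection \ref{ss.clock} we realize them by haploid
models, and in Subsection \ref{ss.sim} we deduce the approximation theorem.

\subsection{Programmes}\label{ss.prog}

Fix a finite set $E$ of {\em families}. All type spaces will be of the form
$I=E\times\{1,\dots,k\}$, and the family of a type is its first coordinate. We identify
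$E$ with $E\times\{1\}$. A disjoint union of copies of $I$ is again of this form. Every
individual also carries a tag in $\{0,1\}$, which is used only in Section \ref{s.appl}.
Functions and matrices on $I$ ignore the tag. The state space is
\[
\CX_I=\CP(I\times\{0,1\})^G .
\]

For Feller kernels between such spaces we write $\mathsf P_k\to\mathsf P$ if
$\mathsf P_kF\to\mathsf PF$ uniformly for every continuous $F$. By compactness this
means that $\mathsf P_k(x^k,\cdot)\Rightarrow\mathsf P(x,\cdot)$ whenever $x^k\to x$.
This convergence is metrizable and is preserved by composition.

\begin{definition}[Moves, programmes and schemes]\ \\
(a) A {\em linear move} is the map $x_\xi\mapsto[x_\xi A]$, applied at all sites,
where $A$ is a nonnegative $I\times I'$ matrix with positive row sums. It
{\em preserves families} if $A(u,v)=0$ whenever $u$ and $v$ belong to different
families. Its duration is $0$.

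\noindent
(b) The {\em neutral move} $\mathsf N_\delta$ runs the neutral process for the time
$\delta$, which is its duration.

\noindent
(c) A {\em programme} is a finite sequence of neutral moves and family-preserving
linear moves. A Feller kernel is {\em admissible} if it is a limit of programmes whose
total durations tend to $0$. We assign it the duration $0$.

\noindent
(d) A {\em scheme} is a finite sequence of linear moves, neutral moves and admissible
kernels. It preserves families if its linear moves do.\qad
\end{definition}

Compositions and limits of admissible kernels are admissible.

\subsection{Bottlenecks and gates}\label{ss.gate}

For $z\ge0$ and $v>0$ let $\Gamma(z,v)$ be the sum of a Poisson$(z/v)$ number of
independent exponential variables with mean $v$, which we call {\em clumps}. It has
mean $z$ and variance $2zv$, it vanishes with probability $e^{-z/v}$, and
\begin{equation}\label{scale}
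c\,\Gamma(z,v)\overset{\rm law}{=}\Gamma(cz,cv),\qquad c>0 .
\end{equation}
Recall that Feller's diffusion $dZ=\sqrt{2Z}\,dW$ with $Z(0)=z$ is distributed at time
$1$ as $\Gamma(z,1)$, both Laplace transforms being $\exp(-\lambda z/(1+\lambda))$. If
$z$ is a measure on a finite set, $\Gamma(z,v)$ denotes the random measure with
independent coordinates of this form. Each clump then has a single type and tag.

\begin{lemma}[Bottleneck]\label{L.bottle}
Let $\theta:I\to[0,\infty)$ and $w:I\to(0,\infty)$. The kernel
$\mathsf B_{\theta,w}$ which replaces $x_\xi$, independently at all sites, by the
probability measure
\[
\big[\big(x_\xi,\ \Gamma(\theta x_\xi,\,x_\xi(w))\big)\big]
\]
on two copies of $I\times\{0,1\}$ is admissible.\qad
\end{lemma}

\begin{proof}
Consider the programme with the following three moves. First map $x_\xi$ to
$[(wx_\xi,\ve\theta x_\xi)]$. Then apply $\mathsf N_{2\ve}$. Finally divide the first
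copy by $w$ and the second copy by $\ve$. Start it in $x^\ve$, where $x^\ve\to x$ as
$\ve\to0$.

Let $\ve Z_\xi(t)$ be the second copy at time $2\ve t$ of the neutral move,
$0\le t\le1$. The masses $|Z_\xi(0)|$ are at most $\max\theta/\min w$, and
$Z_\xi(0)\to\theta x_\xi/x_\xi(w)$. First moments evolve by migration alone, so
$\EE|Z_\xi(t)|$ obeys the same bound. The drift of $Z_\xi$ is
$2\ve\sum_\zeta a(\xi,\zeta)(Z_\zeta-Z_\xi)$, which is therefore $O(\ve)$ in $L^1$.
The martingale parts at different sites are orthogonal, and at one site they have the
covariation densities $2Z_\xi(u)(\delta_{uv}-\ve Z_\xi(v))$. It follows that any
finite set of coordinates is tight, and that every limit point solves the well-posed
martingale problem for independent Feller diffusions. The first copy changes by $o(1)$
in probability during the neutral move.

So the final states converge in law, jointly in $\xi$, to
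\[
\big[\big(x_\xi/x_\xi(w),\ \Gamma(\theta x_\xi/x_\xi(w),1)\big)\big].
\]
Multiply both entries by $x_\xi(w)$ and use \eqref{scale}.
\end{proof}

The next lemma contains the main idea. One bottleneck decides whether a trigger is
present. If it is, the trigger makes a second bottleneck so narrow that nothing passes.

\begin{lemma}[Gate]\label{L.gate}
Let $\lambda:I\to[0,\infty)$ and $\gamma:I\to(0,\infty)$. The following kernel
$\mathsf G_{\lambda,\gamma}$ is admissible: independently at all sites, $x_\xi$ is
replaced by $[\gamma x_\xi]$ with probability $e^{-x_\xi(\lambda)}$ and is left
unchanged otherwise.\qad
\end{lemma}

\begin{proof}
Put $c=\min\gamma$ and $\theta=1-c/\gamma$, so that $0\le\theta<1$. All kernels below
act independently on the sites, and we drop the index $\xi$. By \eqref{scale} we may
postpone all normalizations to the end. Let $R>1$.

First apply $\mathsf B_{\lambda,1}$. This gives $(x,Y)$ with the trigger
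$Y=\Gamma(\lambda x,1)$. We have $\PP(Y=0)=e^{-x(\lambda)}$.

Next apply a second bottleneck. As its first parameter take $\theta$ on the copy that
carries $x$, and $0$ on the copy that carries $Y$. As its second parameter take $1/R$
on the former copy and $R$ on the latter. This gives $(x,Y,Z,0)$ with
\[
Z=\Gamma\big(\theta x,\ R^{-1}+R|Y|\big).
\]

Finally merge the copies by a linear move into
\begin{equation}\label{merge}
\gamma\cdot\big((1-\theta)x+Z+R^{-1}Y\big).
\end{equation}
The composition of these three kernels is admissible. Let $R\to\infty$.

Given $Y=0$, each coordinate of $Z$ has variance at most $2/R$. So $Z-\theta x\to0$
in $L^2$, and \eqref{merge} tends to $\gamma x$. If $Y\ne0$, then $Y$ contains a clump,
so that
\[
\PP(Y\ne0,\ Z\ne0)\le\PP(0<|Y|<R^{-1/2})+R^{-1/2}\le2R^{-1/2}.
\]
Also $\EE|Y|\le\max\lambda$. Hence on $\{Y\ne0\}$ the measure \eqref{merge} tends in
probability to $\gamma(1-\theta)x=cx$. These estimates are uniform in $x$, and
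\eqref{merge} has mass at least $c$. The kernels therefore converge to
$\mathsf G_{\lambda,\gamma}$.
\end{proof}

Now take $I=E$, and write $x(u)$ for the frequency of the family $u$. A continuous
function $f:\CP(E)\to\R^E$ defines the selection drift
\begin{equation}\label{bf}
b^f(x)=\Big(f(x)-\sum_{v\in E}x(v)f_v(x)\Big)\,x .
\end{equation}
Call $f$ {\em simple} if $f(x)=\sum_{i=1}^le^{-x(\lambda_i)}\theta_i$ with
$\lambda_i\in[0,\infty)^E$ and $\theta_i\in\R^E$. Simple functions are uniformly dense
in the continuous ones, by the Stone-Weierstrass theorem.

\begin{lemma}[Selection steps and the equalizing flow]\label{L.flow}\ \\
(a) For simple $f$ there are admissible kernels $\mathsf S^f_\eta$ under which each
$x_\xi$ changes by $O(\eta)$, with expected change $\eta\,b^f(x_\xi)+O(\eta^2)$. The
bounds are deterministic and uniform in $x$ and $\xi$ as $\eta\to0$.

\noindent
(b) Let $\Phi_\tau$ be the flow of $\dot x=b^f(x)$ for $f_u(x)=e^{-x(u)}$, applied at
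all sites. Then $\Phi_\tau$ is admissible, and it leaves the proportions of the tags
within each family unchanged. For every $\kappa>0$ the family frequencies of
$\Phi_\tau x$ tend to $1/|E|$ as $\tau\to\infty$, uniformly over the states $x$ in
which all family frequencies are at least $\kappa$.\qad
\end{lemma}

\begin{proof}
(a) Compose the gates $\mathsf G_{\lambda_i,\exp(\eta\theta_i)}$, $i=1,\dots,l$, and
use $[e^{\eta\theta}x]=x+\eta(\theta-x(\theta))x+O(\eta^2)$.

(b) This $f$ is simple. By (a), the $k$-fold iterate of $\mathsf S^f_{\tau/k}$ is at
each site Euler's scheme for the flow, perturbed by a martingale of variance $O(1/k)$
and a total error $O(1/k)$. By the inequalities of Doob and Gronwall it converges to
$\Phi_\tau$, uniformly in the initial state. The flow multiplies both tags of a family
by the same factor. Finally
\[
\frac d{d\tau}\sum_u\log x(u)
=\frac12\sum_{u,v}\big(x(u)-x(v)\big)\big(e^{-x(v)}-e^{-x(u)}\big)\ge0,
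\]
with equality only at the uniform distribution, which is also the unique maximizer of
$\sum_u\log x(u)$. This gives the uniform convergence.
\end{proof}

\subsection{Realization by haploid models}\label{ss.clock}

\begin{lemma}[From schemes to seasonal models]\label{L.season}
For every scheme there is a sequence of seasonal models with the following properties.
The neutral moves of the scheme are kept as they are. Every other step is replaced by a
time interval whose length tends to $0$ and whose transition kernel converges to that
step. For an admissible kernel, the mutation steps in this interval preserve families.
For a linear move $A$ there is one mutation step, and it leads from $u$ to $v$ only if
$A(u,v)>0$.\qad
\end{lemma}

\begin{proof}
Admissible kernels are limits of programmes, so it suffices to treat linear moves.
Multiplying $A$ by a constant we can write $A(u,v)=w(u)\Pi(u,v)$ with $w>1$ and $\Pi$
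stochastic. Take an interval of length $s^{-1}\log\max w$. Let the type $u$ be fit
during the first $s^{-1}\log w(u)$ time units and unfit afterwards, and end the
interval with the mutation step $\Pi$. As $s\to\infty$ the contributions of migration
and of the martingale part over this interval vanish, uniformly in the initial state.
Selection alone takes $x_\xi$ to $[wx_\xi]$. By Gronwall's inequality the kernel of the
interval converges to $x_\xi\mapsto[wx_\xi]\Pi=[x_\xi A]$.

We use the same $s$ for all linear moves, and during neutral moves no type is fit. As
type space we take the largest of those that occur. Types not in use at a given time
have no mass, and we let them be unfit and not mutate.
\end{proof}

We remove the dependence on time by giving each individual a clock that advances by
mutation, as in Erlang's method of stages.

\begin{definition}[Clocked model]
Consider a seasonal model on $[0,T]$ with type space $I$ and mutation steps $\Pi_i$ at
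distinct times $t_i$. For large $M$ let $\CM_M$ be the following two-level model on
$I\times\Z_M$, with the same $s$. The type $(u,c)$, $0\le c<M$, has the {\em phase}
$cT/M\in\R/T\Z$ and the fitness $\chi(cT/M,u)$. At rate $M/T$ it mutates to $(v,c+1)$.
Here $v$ is drawn from $\Pi_i(u,\cdot)$ if $cT/M<t_i\le(c+1)T/M$, and $v=u$ if there
is no such $i$. The model $\CM_M^+$ is obtained by adding $M^{-2}$ to all off-diagonal
mutation rates.\qad
\end{definition}

\begin{lemma}[From seasonal models to haploid models]\label{L.clock}\ \\
(a) Start $\CM_M$ with all clocks at $0$. As $M\to\infty$ its $I$-marginals at finitely
many regular times converge in law to the states of the seasonal model, uniformly in
the initial state.

\noindent
(b) Let $G$ be finite and $a$ irreducible. Suppose that there is a mutation step at
time $T$, all of whose rows equal the same $\upsilon\in\CP(I)$. Let
$(r'_{\alpha\beta})$ be the distances of a sample from the seasonal model, started with
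$x_\xi=\upsilon$ for all $\xi$, and taken at an independent uniform time in $[0,T]$.
The equilibrium genealogy $(r_{\alpha\beta})$ of $\CM_M^+$ at the same sites can be
coupled with it so that, with probability tending to $1$,
$r_{\alpha\beta}=r'_{\alpha\beta}$ for all pairs with $r'_{\alpha\beta}<\infty$.\qad
\end{lemma}

\begin{proof}
All these models have the same $s$, so we can use the same graph for all of them. Put
the ticks of the clock on the graph as a Poisson process of rate $M/T$. A part of the
graph of finite height has finitely many edges. By the law of large numbers,
\begin{equation}\label{lln}
\text{along each of its paths the phase advances by the elapsed time}+o(1),
\end{equation}
uniformly over the paths and in probability. The additional mutations of $\CM_M^+$
have total rate at most $|I|/M$ per line, so with probability tending to $1$ none of
them occurs on this part.

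(a) Almost surely all vertices of the graph lie at regular times. By \eqref{lln}, with
probability tending to $1$ every edge undergoes the same mutation steps $\Pi_i$ in both
models, and every branching point uses the same fitness function. Using the same
randomness for these steps, the $I$-types and the ancestral lines then agree. The error
probability does not depend on the initial state. By \eqref{moment} all mixed moments
converge.

(b) Two individuals sampled from the equilibrium of $\CM_M^+$, at any sites, have
phases that differ by $o(1)$ in probability. To see this, follow their graph back until
it consists of a single line, and apply \eqref{lln}.

Now start $\CM_M^+$ in equilibrium and take the sample at an independent time $U$ that
is uniform on $[T,2T]$. Let $\Theta$ be the phase of one additional individual sampled
at time $0$. The number of lines of the graph at time $0$ is finite and its law does
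not depend on $M$. Hence they all have the phase $\Theta+o(1)$. By \eqref{lln} all
lines at time $t\le U$ have the phase $\Theta+t+o(1)$.

The variable $\Theta$, the time $U$ and the graph as seen backward from the sample are
independent. So the residue $V\in[0,T)$ of $\Theta+U$ modulo $T$ is uniform and
independent of the graph. With probability tending to $1$, every line present at time
$U-V>0$ undergoes the mutation step at phase $T$ within $o(1)$ of that time. It thereby
receives a new independent $I$-type with law $\upsilon$. From there on we couple with
the seasonal model, sampled at time $V$, as in (a).
\end{proof}

\subsection{The approximation theorem}\label{ss.sim}

Let $Q_0$ be a matrix of mutation rates on $E$ and let $f:\CP(E)\to\R^E$ be continuous.
Let $L^f$ be the operator \eqref{gen} on $\CP(E)^G$ with $Q=Q_0$ and with the last term
of \eqref{drift} replaced by $b^f(x_\xi)(u)$. We assume that its martingale problem is
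well-posed, and call the solution $X^f$. For finite $G$ this always holds, by
Girsanov's theorem. For diploid selection on an infinite geographic space see
\cite{DG99}.

\begin{theorem}[Universality of haploid selection]\label{T.sim}
Let $\CT\subset(0,\infty)$ be countable. There are two-level models $X^k$ with type
spaces $E\times H_k$, and points $o_k\in H_k$, such that the following holds for every
$x\in\CP(E)^G$. If $X^k_\xi(0)=x_\xi\otimes\delta_{o_k}$ for all $\xi$, then the
$E$-marginals of $(X^k(t))_{t\in\CT}$ converge in finite-dimensional distributions to
$(X^f(t))_{t\in\CT}$ with $X^f(0)=x$. If $Q_0=0$, then mutation in $X^k$ never changes
the $E$-coordinate.\qad
\end{theorem}

\begin{proof}[ of Theorem \ref{T.sim}]
Choose simple functions $f^k\to f$ uniformly. Consider the scheme that repeats, up to a
time beyond $k$, the following three steps: the neutral move $\mathsf N_\eta$, the
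kernel $\mathsf S^{f^k}_\eta$, and the linear move $e^{\eta Q_0}$. We take
$\eta=\eta_k$ such that no multiple of it lies in $\CT$.

Let $\tilde X$ be the resulting process and $L^0$ the neutral generator. If
$\eta_k\to0$ fast enough, Lemma \ref{L.flow}(a) and Taylor's formula show that the
jumps of $\tilde X$ tend to $0$ uniformly, and that for every polynomial $F$
\[
F(\tilde X(t))-\int_0^tL^0F(\tilde X(r))\,dr
-\eta\sum_{1\le i\le t/\eta}(L^f-L^0)F\big(\tilde X(i\eta-)\big)
\]
differs from a martingale by $o(1)$, uniformly on bounded time intervals. The state
space is compact. Hence the processes are tight, and each limit point is continuous and
solves the martingale problem for $L^f$ (see \cite[Sections 3.9 and 4.8]{EK}). This
holds along every convergent sequence of initial states. So $\tilde X$ converges in law
to $X^f$, uniformly in the initial state.

Each time in $\CT\cap(0,k)$ lies in the interior of a neutral move. By Lemma
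\ref{L.season} and the continuity of $\delta\mapsto\mathsf N_\delta$, the joint law of
$\tilde X$ at finitely many such times is approximated by seasonal models. By Lemma
\ref{L.clock}(a) it is then approximated by two-level models. Both approximations are
uniform in the initial state, so a diagonal sequence has the stated property. The only
steps that change families are the moves $e^{\eta Q_0}$.
\end{proof}

\section{Application: Equilibrium genealogies}\label{s.appl}

In this section $G$ is finite and $a$ is irreducible. By a {\em random genealogy} we
mean a random symmetric array $(\rho_{\alpha\beta})_{\alpha,\beta\in\N}$ with values in
$[0,\infty)$ and zero diagonal, whose law is invariant under permutations of $\N$, and
which satisfies
$\rho_{\alpha\gamma}\le\max(\rho_{\alpha\beta},\rho_{\beta\gamma})$. The distances of
independent samples from a random ultrametric probability space form such an array.

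\begin{theorem}[Every genealogy occurs]\label{T.main}
Let $\rho$ be a random genealogy. There is a sequence of two-level models with strictly
positive mutation rates, whose equilibrium genealogies $r^k$ satisfy
\[
(r^k_{\alpha\beta})_{\alpha,\beta\le n}\ \Longrightarrow\
(\rho_{\alpha\beta})_{\alpha,\beta\le n}\qquad\text{as }k\to\infty,
\]
for every $n$ and every choice of the sites $\xi_1,\dots,\xi_n$ of the sample.\qad
\end{theorem}

\begin{corollary}[Selection can lengthen genealogies]
In a single colony with resampling rate $1$, Kingman's coalescent with any pair
coalescence rate $\lambda>0$ is a limit of equilibrium genealogies of haploid models.
So is every $\Lambda$-coalescent with $\Lambda\ne0$. The mean distance $\EE[r_{12}]$ in
equilibrium is unbounded over haploid models. The comparison with the neutral distance
fails for the mean, for the Laplace transform and for the stochastic order.\qad
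\end{corollary}

The last two assertions follow by taking $\lambda$ small. The proof of the theorem
needs two lemmas. They provide a scheme after which each family descends from a single
individual.

\begin{lemma}[Spreading]\label{L.spread}
Let $\kappa,\ve>0$. There are $\delta\in(0,\ve)$ and $\kappa'>0$ such that, in the
neutral process, a type with frequency at least $\kappa$ at some site has at time
$\delta$ frequency at least $\kappa'$ at all sites, with probability at least
$1-\ve$.\qad
\end{lemma}

\begin{proof}
Let $z_\xi(t)$ be the frequency of the type. Since $d\langle z_\xi\rangle\le z_\xi\,dt$,
the local time of $z_\xi$ at $0$ vanishes \cite[Lemma IX.3.3]{RY}. Tanaka's formula
then gives
\[
\int_0^\infty1_{\{z_\xi(t)=0\}}\sum_\zeta a(\xi,\zeta)z_\zeta(t)\,dt=0 .
\]
By irreducibility, for Lebesgue-almost every $t$ the vector $z(t)$ is almost surely
either zero or strictly positive. Apply this to the finitely many initial states
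$\kappa1_{\{\zeta\}}$, $\zeta\in G$. As the paths are continuous, we find $\delta<\ve$
with $\PP(z_\xi(\delta)=0)<\ve/(4|G|)$ for all of these states and all $\xi$. So for
some $N\ge2$,
\[
\EE\big[(1-z_\xi(\delta))^N\big]\le\ve/(4|G|).
\]
By \eqref{moment} the left side is a decreasing function of $z(0)$. The bound therefore
holds for all initial states allowed in the lemma. Take $\kappa'=1/N$ and use
$(1-1/N)^N\ge1/4$ with Markov's inequality.
\end{proof}

Let $\CS\subset\CX_E$ be the finite set of states in which every family has frequency
$1/|E|$ at all sites and carries one tag only, the same at all sites. Call a state
{\em $\kappa$-full} if all families have frequency at least $\kappa$ at all sites.

\begin{lemma}[Founding scheme]\label{L.found}
Let $\kappa,\ve>0$ and let $\CU$ be a neighbourhood of $\CS$. There is a
family-preserving scheme of duration less than $\ve$ which takes every $\kappa$-full
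state into $\CU$ with probability at least $1-\ve$.\qad
\end{lemma}

\begin{proof}
Split each family into $l$ equal parts and apply $\mathsf B_{\sqrt l,1}$. For each
family $u$ this creates $l$ new types, which we call its {\em seeds} $1,\dots,l$.
Counted over all sites, the seeds contain independent Poisson numbers of clumps, with
means between $\kappa/\sqrt l$ and $|G|/\sqrt l$. The probability that all seeds of $u$
are empty is at most $e^{-\kappa\sqrt l}$. The probability that the first nonempty one
contains more than one clump is at most $|G|/\sqrt l$.

Choose $l$ so that, with probability at least $1-\ve/3$, every family $u$ has a first
nonempty seed $i_u$ and this seed consists of one clump. It then has a single tag. The
number of clumps at each site is Poisson$(\sqrt l)$, whatever the initial state. So
there is $\kappa_1>0$ such that, with probability at least $1-\ve/3$, every clump has
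frequency at least $\kappa_1$ at its site.

Next apply $\mathsf N_\delta$, with $\delta$ and $\kappa'$ given by Lemma
\ref{L.spread} for the parameters $\kappa_1$ and $\ve/(3|E|)$. Outside a further event
of probability $\ve/3$, each of the seeds $i_u$ then has frequency at least $\kappa'$
at all sites. Empty seeds stay empty, and no seed acquires a new tag.

Now merge the types of each family by a linear move, with weight $R^{-i}$ for seed $i$
and weight $R^{-l-1}$ for the original parts. At each site, seed $i_u$ contributes at
least $\kappa'R^{-i_u}$ to the family $u$, and all other types together contribute at
most $R^{-i_u-1}$. So at all sites the tag of seed $i_u$ has a proportion of at least
$1-1/(\kappa'R)$ in this family. Moreover the state is $\kappa'R^{-l}$-full.

Finally apply $\Phi_\tau$. By Lemma \ref{L.flow}(b) the result lies in $\CU$ if first
$R$ and then $\tau$ are chosen large enough.
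\end{proof}

\begin{proof}[ of Theorem \ref{T.main}]
Fix $n$ and $\ve\in(0,1/2)$. Below, $C$ denotes constants that depend only on $n$. We
construct a model whose equilibrium genealogy, for any sites of the sample, can be
coupled with $\rho$ so that
\begin{equation}\label{goal}
\PP\Big(\max_{\alpha,\beta\le n}|r_{\alpha\beta}-\rho_{\alpha\beta}|>3\ve\Big)\le C\ve .
\end{equation}
The theorem follows by letting $n\to\infty$ and $\ve\to0$ fast enough.

The plan is to grow a list of trees inside families of small frequency. Each tree, when
it is complete, is expanded to fill almost the whole population for a short time.

\step{1}{Reduction to a finite list of trees}
Choose integers $K\ge n^2/\ve$ and $D$ with
$\PP(\max_{\alpha,\beta\le n}\rho_{\alpha\beta}>D\ve)\le\ve$. The array
$\tilde\rho=\min(\lceil\rho/\ve\rceil,D)$ is again a random genealogy. Its restriction
to $\{1,\dots,K\}$ takes finitely many values. Its law is therefore within $\ve$, in
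total variation, of the empirical distribution of a list $d_0,\dots,d_{p-1}$ of such
values, where we can take $p\ge(D+1)/\ve$.

Let $j$ be uniform on $\{0,\dots,p-1\}$ and let $k_1,\dots,k_n$ be uniform on
$\{1,\dots,K\}$, all independent. The $k_\alpha$ are distinct with probability at least
$1-\ve$. By exchangeability there is a coupling with
\begin{equation}\label{list}
\PP\Big(\max_{\alpha,\beta\le n}|\ve\,d_j(k_\alpha,k_\beta)-\rho_{\alpha\beta}|>\ve\Big)
\le3\ve .
\end{equation}

\step{2}{The scheme}
Take one family for each leaf of each tree, and one extra family:
\[
E=\big(\{0,\dots,p-1\}\times\{1,\dots,K\}\big)\cup\{\ast\}.
\]
Let $\upsilon$ be the uniform distribution on $E$ and $\upsilon_i$ the uniform
distribution on $\{i\}\times\{1,\dots,K\}$. Put
\[
\pi_i=(1-\ve)\upsilon_i+\ve\upsilon,\qquad \kappa=\frac{\ve}{4|E|^2},\qquad
\eta=\frac{\ve}{p^2}.
\]
Define maps $\sigma_0,\dots,\sigma_{p-1}$ of $E\setminus\{\ast\}$ into itself by
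\[
\sigma_i(j,k)=\big(j,\ \min\{k':d_j(k,k')\le j-i\}\big)\quad\text{if }i\le j,
\qquad \sigma_i(j,k)=(j,k)\quad\text{if }i>j .
\]
For $i\le j$ put $\sigma_{ij}=\sigma_i\circ\dots\circ\sigma_j$. The balls of a given
radius for $d_j$ form a partition, which becomes coarser as the radius grows. Hence
$\sigma_{ij}(j,k)=\sigma_i(j,k)$, and
\begin{equation}\label{balls}
\sigma_{ij}(j,k)=\sigma_{ij}(j,k')\quad\Longleftrightarrow\quad d_j(k,k')\le j-i .
\end{equation}

The scheme starts with the family frequencies $\upsilon$ at all sites. It consists of
$p$ {\em slots} $i=0,\dots,p-1$, and slot $i$ has three parts.
\begin{itemize}
\item[(i)] A founding scheme $\mathsf F_i$ from Lemma \ref{L.found}, with the parameters
$\kappa$ and $\eta$ and a neighbourhood $\CU_i$ which is chosen in Step 3. All states in
$\CU_i$ will be $1/(2|E|)$-full.
\item[(ii)] The linear move with $A(u,v)=1_{\{u=\sigma_i(v)\}}$ for $v\ne\ast$ and
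$A(u,\ast)=1$. It makes the family $v$ a copy of the family $\sigma_i(v)$. It takes
$1/(2|E|)$-full states to $\kappa$-full states.
\item[(iii)] The {\em holding phase} $i$, of duration $\ve$. It consists of $N$ rounds.
Each round applies $\Phi_\tau$, then the linear move $x\mapsto[\pi_ix]$, and then
$\mathsf N_{\ve/N}$.
\end{itemize}

By Lemma \ref{L.flow}(b) we can choose $\tau$ so that the first two steps of a round
take every $\kappa$-full state to one whose family frequencies are all within $\kappa$
of $\pi_i$. During the neutral move a frequency has bounded drift and quadratic
variation at most $\ve/N$. By the maximal inequality for fourth moments, the probability
that some frequency moves by more than $\kappa$ is $O(N^{-2})$. Since
$\pi_i\ge4\kappa$, the state otherwise stays $\kappa$-full. So for large $N$, a holding
phase that starts in a $\kappa$-full state keeps all frequencies within $2\kappa$ of
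$\pi_i$ during all its neutral moves, with probability at least $1-\eta$.

Say that the scheme {\em fails} if some holding phase violates this bound or some
$\mathsf F_i$ ends outside $\CU_i$. By induction over the slots,
\begin{equation}\label{fail}
\PP(\text{the scheme fails})\le2p\eta .
\end{equation}
This remains true if the tags are redrawn at the beginning of a slot.

Take the sample at a time that is uniformly distributed on the union of the holding
phases, and let $j$ be the number of its phase. Unless the scheme fails, the family
frequencies at this time are within $2\ve$ of $\upsilon_j$ in total variation, at every
site. Hence:
\begin{equation}\label{fam}
\begin{minipage}{0.8\textwidth}
up to an error $C\ve$ in total variation, the sampled families are
$(j,k_1),\dots,(j,k_n)$ with $j,k_1,\dots,k_n$ as in Step 1.
\end{minipage}
\end{equation}

\step{3}{Choice of the founding schemes}
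Let $B_i$ be the following event: $j\ge i$, and the sample contains two individuals with
different tags whose families $v,v'\ne\ast$ satisfy $\sigma_{ij}(v)=\sigma_{ij}(v')$.

We choose $\CU_i$ and $\mathsf F_i$ for $i=p-1,\dots,0$, in this order. Suppose that all
steps after $\mathsf F_i$ have been fixed. Let $\psi_i(x)$ be the probability of $B_i$
when the state after $\mathsf F_i$ is $x$, maximized over the sites of the sample. All
steps are Feller kernels, so $\psi_i$ is continuous.

We claim that $\psi_i=0$ on $\CS$. If a combination of family and tag is absent from all
sites, then it stays absent under neutral moves and family-preserving linear moves, and
hence also under their limits. The move (ii) of a slot $i'$ gives the family $v\ne\ast$
the tags of $\sigma_{i'}(v)$. So if we start in $x\in\CS$, then in holding phase $j$
every member of $v$ carries the tag that the family $\sigma_{ij}(v)$ has in $x$. This
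proves the claim.

Let $\CU_i$ be the set of $1/(2|E|)$-full states with $\psi_i<\eta$. This is a
neighbourhood of $\CS$, and Lemma \ref{L.found} provides $\mathsf F_i$. If all tags are
redrawn by fair coins at the beginning of slot $i$, then by \eqref{fail}
\begin{equation}\label{bad}
\PP(B_i)\le(2p+1)\eta\le3\ve/p .
\end{equation}

\step{4}{The genealogy in a seasonal model}
Replace the scheme by a seasonal model from Lemma \ref{L.season}. As before, take the
sample at a uniform time in the neutral moves of the holding phases. Redrawing the tags
is a continuous map of the state, so the probabilities in \eqref{fam} and \eqref{bad}
converge along the sequence of seasonal models. Also, the founding schemes together last
less than $p\eta<\ve$. We can therefore fix a seasonal model in which \eqref{fam} holds,
in which $\PP(B_i)\le4\ve/p$ for every $i$, and in which the total time outside the
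neutral moves of the holding phases is at most $\ve$.

In this model we have the ancestral lines of Subsection \ref{ss.graph}. Along them the
family changes only at the moves (ii). So an individual of the family $v\ne\ast$ in
holding phase $j$ has its ancestor at the beginning of slot $i\le j$ in the family
$\sigma_{ij}(v)$. If these families differ for two individuals, then so do their
ancestors. By \eqref{tag}, the probability that for some $i$ and some pair these
families agree but the ancestors differ is at most
\[
n^2\sum_{i<p}\PP(B_i)\le C\ve .
\]

Combine this with \eqref{balls}, \eqref{fam} and $\PP(j\le D)\le\ve$. Outside an event
of probability $C\ve$ we have $j>D$, the sampled families are $(j,k_\alpha)$, and for
all $i\le j$
\[
\alpha,\beta\text{ have the same ancestor at the beginning of slot }i
\quad\Longleftrightarrow\quad d_j(k_\alpha,k_\beta)\le j-i .
\]
The beginning of slot $i$ lies between $(j-i)\ve$ and $(j-i+2)\ve$ time units before the
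sample. Since $d_j\le D<j$, the distances $r'$ in the seasonal model satisfy
\begin{equation}\label{close}
|r'_{\alpha\beta}-\ve\,d_j(k_\alpha,k_\beta)|\le2\ve\qquad\text{for all }\alpha,\beta\le n .
\end{equation}

\step{5}{Passage to equilibrium}
Let $T$ be the duration of the seasonal model, so that $p\ve\le T\le(p+1)\ve$. A uniform
time in $[0,T]$ falls outside the neutral moves of the holding phases with probability
at most $1/p\le\ve$. So for a sample at a uniform time in $[0,T]$, relation \eqref{close}
still holds outside an event of probability $C\ve$.

Add at time $T$ the mutation step all of whose rows equal $\upsilon$, and form the
clocked model $\CM_M^+$. It is a two-level model with strictly positive mutation rates.
By Lemma \ref{L.clock}(b), for large $M$ its equilibrium genealogy also satisfies
\eqref{close} outside an event of probability $C\ve$. There are only finitely many
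choices of sites, so one seasonal model and one $M$ serve for all of them. Together with
\eqref{list} this gives \eqref{goal}.
\end{proof}

\begin{remark}\rm
Arbitrarily long genealogies require $s\to\infty$. Indeed all distances are bounded by
the time the graph needs to reach a single line, and the law of this time depends on
the model only through $s$.
\end{remark}

\begin{thebibliography}{DG99}

\bibitem[AS]{AS} S.R. Athreya and J.M. Swart (2005). Branching-coalescing particle
systems. Probab. Theory Related Fields 131, 376--414.

\bibitem[CMC]{CMC} B. Charlesworth, M.T. Morgan and D. Charlesworth (1993). The effect
of deleterious mutations on neutral molecular variation. Genetics 134, 1289--1303.

\bibitem[DG99]{DG99} D.A. Dawson and A. Greven (1999). Hierarchically interacting
Fleming-Viot processes with selection and mutation: multiple space time scale analysis
and quasi-equilibria. Electron. J. Probab. 4, paper 4, 1--81.

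\bibitem[DG11]{DG11} D.A. Dawson and A. Greven (2011). Duality for spatially interacting
Fleming-Viot processes with mutation and selection. arXiv:1104.1099.

\bibitem[DGP]{DGP} A. Depperschmidt, A. Greven and P. Pfaffelhuber (2012). Tree-valued
Fleming-Viot dynamics with mutation and selection. Ann. Appl. Probab. 22, 2560--2615.

\bibitem[DK]{DK} P. Donnelly and T.G. Kurtz (1999). Genealogical processes for
Fleming-Viot models with selection and recombination. Ann. Appl. Probab. 9, 1091--1148.

\bibitem[DS]{DS} R. Durrett and J. Schweinsberg (2005). A coalescent model for the
effect of advantageous mutations on the genealogy of a population. Stochastic Process.
Appl. 115, 1628--1657.

\bibitem[EK]{EK} S.N. Ethier and T.G. Kurtz (1986). Markov Processes: Characterization
and Convergence. Wiley, New York.

\bibitem[Gi]{Gi} J.H. Gillespie (1974). Natural selection for within-generation variance
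in offspring number. Genetics 76, 601--606.

\bibitem[Gr]{Gr} M. Grieshammer (2018). Genealogical distance under selection. arXiv
preprint.

\bibitem[HP]{HP} E. Huss and P. Pfaffelhuber (2020). Genealogical distances under low
levels of selection. Theor. Popul. Biol. 131, 2--11.

\bibitem[KDH]{KDH} N.L. Kaplan, T. Darden and R.R. Hudson (1988). The coalescent process
in models with selection. Genetics 120, 819--829.

\bibitem[KN]{KN} S.M. Krone and C. Neuhauser (1997). Ancestral processes with selection.
Theor. Popul. Biol. 51, 210--237.

\bibitem[MSH]{MSH} J. Maynard Smith and J. Haigh (1974). The hitch-hiking effect of a
favourable gene. Genet. Res. 23, 23--35.

\bibitem[RY]{RY} D. Revuz and M. Yor (1999). Continuous Martingales and Brownian Motion,
3rd ed. Springer, Berlin.

\bibitem[Ro]{Ro} A. Robertson (1961). Inbreeding in artificial selection programmes.
Genet. Res. 2, 189--194.

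\bibitem[Sch]{Sch} J. Schweinsberg (2017). Rigorous results for a population model with
selection II: genealogy of the population. Electron. J. Probab. 22, paper 38.

\bibitem[Ta]{Ta} N. Takahata (1990). A simple genealogical structure of strongly
balanced allelic lines and trans-species evolution of polymorphism. Proc. Natl. Acad.
Sci. USA 87, 2419--2423.

\bibitem[TM]{TM} C.J. Thompson and J.L. McBride (1974). On Eigen's theory of the
self-organization of matter and the evolution of biological macromolecules. Math.
Biosci. 21, 127--142.

\end{thebibliography}

\section*{Index of Notation}
\begin{itemize}
\item $\CP(I)$: probability measures on $I$; $[y]$: the measure $y$ divided by its mass
\item $r_{\alpha\beta}$: genealogical distance; $\rho$: a prescribed random genealogy
\item $E$: set of families; $\CX_I$: states with types in $I$ and tags in $\{0,1\}$
\item $\mathsf N_\delta$, $\mathsf B_{\theta,w}$, $\mathsf G_{\lambda,\gamma}$,
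$\Phi_\tau$: neutral move, bottleneck, gate, equalizing flow
\item $\CM_M$, $\CM_M^+$: clocked models
\end{itemize}

\end{document}
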